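\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}{0mm}{-0.5\baselineskip}{-1ex}{\bfseries}}
\makeatother

\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\isHIso}{\mathsf{isHIso}}
\newcommand{\HIso}{\mathsf{HIso}}
\newcommand{\Ut}{\widetilde{U}}

\begin{document}

\title[The simplicial model via idempotents]{The simplicial model of Univalent Foundations\\ via idempotents}
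\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Voevodsky's theorem that simplicial sets carry a model of Martin-L\"of type theory with a univalent universe.

The two hard steps, fibrancy and univalence of the universe, both follow from one observation. The colimit of the iterates of an endomorphism of a Kan fibration is a Kan fibration, and it splits the endomorphism wherever that is idempotent. This replaces both minimal fibrations and the equivalence extension property. Weak equivalences and the Quillen model structure are not used.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Univalent Foundations reads the types of Martin-L\"of's theory as spaces, and their equalities as paths. Its characteristic axiom says that paths in the universe correspond to equivalences of types. This reading is justified by Voevodsky's model in simplicial sets, written up by Kapulkin and Lumsdaine \cite{KL}. For inaccessible cardinals $\beta<\alpha$, the $\alpha$-small Kan fibrations model the type theory, and the classifier $U_\beta$ of $\beta$-small Kan fibrations is a univalent universe closed under all the type formers.

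Our purpose is to give a simpler proof of that theorem, \cite[Thm.~3.4.2]{KL}, with the same universes, the same rules and the same form of the axiom. It appears below as Theorem~\ref{thm:main}.

The difficulty is to build Kan fibrations whose restrictions are prescribed \emph{up to isomorphism}. To show that the universe is a Kan complex, one must extend a fibration from a horn to a simplex. To show that it is univalent, one must turn an equivalence $A\to B$ over $\Gamma$ into a fibration over $\Gamma\times\Delta^1$ with ends $A$ and $B$.

We do both by extending maps instead of fibrations. Any endomorphism $e$ of a fibration $S$ has a \emph{telescope}
\[ \operatorname{colim}\bigl(S\xrightarrow{e}S\xrightarrow{e}S\xrightarrow{e}\cdots\bigr), \]
which is a fibration because horns are finite. Where $e$ is idempotent, the telescope is the retract that $e$ defines. Elsewhere nothing at all is required of $e$. The two problems are then solved as follows.
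\begin{itemize}
\item A fibration over a horn $\Lambda$ is a retract of $F\times\Lambda$, where $F$ is its Kan complex of sections. The idempotent is a horn in the Kan complex $F^F$. Fill it, and take the telescope.
\item The source and target of an equivalence are both retracts of its mapping path space, and the two idempotents are homotopic. Take the telescope of a homotopy.
\end{itemize}

As in \cite{KL}, a model means a contextual category with the logical structure listed in \cite[App.~B]{KL}, and syntax serves only as notation. We take definitions from that paper, but no results. Beyond elementary category theory we quote two classical facts: the Gabriel--Zisman theorem on function complexes (Theorem~\ref{thm:GZ}), and the construction of initial algebras by iteration. We work in ZFC, and \emph{inaccessible} means uncountable, regular and strong limit.

\paragraph*{Organisation}
Section~\ref{sec:models} recalls how a universe gives a contextual category, and deals with coherence. Section~\ref{sec:simplicial} constructs the universe of Kan complexes, proves it fibrant using telescopes, and interprets the type formers. Section~\ref{sec:univalence} uses telescopes again to prove univalence.

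\paragraph*{Related work}
In \cite{KL}, fibrancy of the universe rests on minimal fibrations, as do the arguments of \cite{Moerdijk} and \cite{Cisinski}. Univalence is proved in \cite{KL} by extending weak equivalences along a monomorphism $i$, using the dependent product $\Pi_i$, and is then translated into its type-theoretic form. Lurie extends fibrations using $\mathrm{Ex}^\infty$ \cite[Tag 00ZS]{Kerodon}.

The most economical route we know deduces both fibrancy and univalence from this \emph{equivalence extension property}, or from the glueing construction that expresses it; see \cite{Shulman,CCHM,Sattler} and the survey \cite{Riehl}. Sattler's version already avoids minimal fibrations and does not presuppose the model structure. On that route one must prove that an object built from $\Pi_i$, a functor that does not preserve fibrations, is nevertheless a fibration, and that it is equivalent to the given one. The present proof removes that step. Its substitute, Lemma~\ref{lem:telescope}, involves no homotopies or equivalences in either its statement or its proof.

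Splitting an idempotent by a sequential colimit is classical; see for instance \cite[\S4.4.5]{HTT}. So is presenting a vector bundle by a family of idempotents on a trivial bundle \cite{Swan}. To our knowledge, their use in Theorem~\ref{thm:kan} and Lemma~\ref{lem:path} is new. The supporting material adapts known arguments, and is proved here for completeness. The coherence method and the universe are Voevodsky's \cite{KL}, the latter presented in the style of Hofmann and Streicher \cite{HS}. Lemma~\ref{lem:deform} is a variant of Gambino and Sattler's argument with strong homotopy equivalences \cite{GS}. The treatment of $\mathsf W$-types follows van den Berg and Moerdijk \cite{BM}. Section~\ref{sub:univalent} is a semantic form of the observation, usually credited to Licata, that univalence follows once equivalences give paths with the right transport; see \cite[\S3]{OP}, and compare \cite[\S3.2]{KLi}.

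\section{From a Universe to a Model}\label{sec:models}

Throughout this section we fix a map of simplicial sets $\Ut\to U$, with a chosen pullback along each map into $U$. We write $\Sigma_f\dashv f^*\dashv\Pi_f$ for the adjoint functors between slices induced by a map $f$.

\subsection{Types and names}

\begin{definition}
A \emph{type} over a simplicial set $\Gamma$ is a map $A\colon\Gamma\to U$. Its \emph{realisation} $\Gamma.A\to\Gamma$ is the chosen pullback of $\Ut$, and a \emph{term} of $A$ is a section of the realisation. A \emph{name} for a map $Y\to\Gamma$ is a type $A$ together with an isomorphism $Y\cong\Gamma.A$ over $\Gamma$; equivalently, it is a pullback square from $Y\to\Gamma$ to $\Ut\to U$.
\end{definition}

Substitution along $\sigma\colon\Gamma'\to\Gamma$ acts on types by precomposition, and on terms and maps between realisations by pullback. It is strictly functorial. This gives a contextual category $\sSet_U$. Its objects are the finite sequences $(A_1,\dots,A_n)$ in which each $A_i$ is a type over $1.A_1.\cdots.A_{i-1}$, and its morphisms are all maps between the simplicial sets $1.A_1.\cdots.A_n$.

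Each logical rule asks for an operation from premises to conclusions that commutes strictly with substitution. We will define these operations over arbitrary simplicial sets $\Gamma$, and so in particular on $\sSet_U$.

\subsection{Strict substitution}

Call a construction over $\Gamma$ \emph{stable} if substituting its input along $\sigma$ pulls back its output along $\sigma$, by canonical pullback squares that are functorial in $\sigma$. Names of stably constructed objects are substituted by pasting with these squares.

The premises of each rule that we need form a finite list, in which every entry is either
\begin{enumerate}
\item[(i)] a type over $X$, or
\item[(ii)] a lift of a given map $X\to Z$ through a given map $Y\to Z$ (for instance, a term).
\end{enumerate}
Here $X,Y,Z$ and the given maps lie over $\Gamma$, and are constructed stably from the earlier entries.

\begin{lemma}\label{lem:coherence}
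Consider a rule with premises of this form, whose conclusion is a name or a map, subject to conditions preserved by substitution. Suppose every instance of the premises, over every simplicial set, admits a conclusion. Then conclusions can be chosen so as to commute strictly with substitution.
\end{lemma}

\begin{proof}
The functor sending $\Gamma$ to the set of instances over $\Gamma$ is representable, by induction on the list. The empty list is represented by $1$. Suppose $R$ represents all entries but the last, and form $x\colon X\to R$, $Y$ and $Z$ from the generic instance over $R$. Then the whole list is represented by $\Pi_x(X\times U)$ in case (i), and by $\Pi_x(X\times_ZY)$ in case (ii).

Now choose one conclusion for the generic instance. For any other instance, substitute this conclusion along the unique classifying map.
\end{proof}

\section{The Model in Simplicial Sets}\label{sec:simplicial}

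\emph{Fibration} means Kan fibration, and a monomorphism is \emph{anodyne} if it has the left lifting property against all fibrations. We put $I=\Delta^1$. For $Y\to\Gamma$ and $K\subseteq\Gamma$, we write $Y|_K$ for the part of $Y$ over $K$.

\subsection{Fibrations and deformations}

The following is the only result of homotopy theory that we assume.

\begin{theorem}[{\cite[Ch.~IV]{GZ}; \cite[Prop.~I.5.2]{GJ}}]\label{thm:GZ}
If $K\subseteq L$ and $Y\to X$ is a fibration, then $Y^L\to Y^K\times_{X^K}X^L$ is a fibration.
\end{theorem}

We record its usual consequences for a fibration $Y\to\Gamma$. They follow by taking pullbacks, and by lifting edges through fibrations.
\begin{enumerate}
\item[(F1)] A homotopy $L\times I\to\Gamma$ lifts to $Y$, extending any given lift of either one of its ends.
\item[(F2)] For $K\subseteq L$ over $\Gamma$, the fibre $\Map_\Gamma(L,Y)$ of $Y^L\to\Gamma^L$ is a Kan complex, and $\Map_\Gamma(L,Y)\to\Map_\Gamma(K,Y)$ is a fibration. So homotopy over $\Gamma$, written $\simeq_\Gamma$, is an equivalence relation on maps into $Y$, compatible with composition. Moreover, whether a map $K\to Y$ extends to $L$ over $\Gamma$ depends only on its $\simeq_\Gamma$-class.
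\item[(F3)] Let $P_\Gamma Y=Y^I\times_{\Gamma^I}\Gamma$, so that maps into $P_\Gamma Y$ are homotopies over $\Gamma$. The endpoint map $P_\Gamma Y\to Y\times_\Gamma Y$ is a fibration.
\end{enumerate}

We write $\refl\colon Y\to P_\Gamma Y$ for the inclusion of the constant paths. The maps $\min,\max\colon I\times I\to I$ give two homotopies $P_\Gamma Y\times I\to P_\Gamma Y$, namely
\[ (\gamma,\theta)\mapsto\gamma(\min(-,\theta)) \qquad\text{and}\qquad (\gamma,\theta)\mapsto\gamma(\max(-,\theta)). \]
They \emph{shrink} each path to its initial point and to its final point respectively, keeping that point fixed.

\begin{definition}
Say that $L$ \emph{deforms into} $K\subseteq L$ if $1_L$ is joined to a map with image in $K$ by a finite zigzag of homotopies $L\times I\to L$, each carrying $K\times I$ into $K$.
\end{definition}

\begin{lemma}\label{lem:deform}
If $L$ deforms into $K$, then $K\subseteq L$ is anodyne. So is $Z|_K\subseteq Z$, for every fibration $q\colon Z\to L$.
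\end{lemma}

\begin{proof}
Let $\rho\colon L\to K$ be the end of the zigzag. A lifting problem against a fibration $Y\to X$ is a vertex $(u,v)$ of $Y^K\times_{X^K}X^L$. Precomposing with the homotopies joins it by a zigzag of edges to $(u\rho|_K,v\rho)$, which has the solution $u\rho\in Y^L$. By Theorem~\ref{thm:GZ} these edges lift to $Y^L$ one after another, so $(u,v)$ has a solution.

For the second claim, use (F1) to lift the homotopies $H\circ(q\times I)$ in turn, starting from $1_Z$, as $H$ runs through the zigzag. The lifts deform $Z$ into $Z|_K$.
\end{proof}

\begin{examples}\label{ex:deform}
Let $\Lambda=\Lambda^n_k$ be a horn, with $n\geq1$.
\begin{enumerate}
\item \emph{$\Delta^n$ deforms into $\Lambda$.} The inequalities $x\geq\min(x,k)\leq k$ give a zigzag from the identity to the constant map at $k$. A simplex with vertex set $J$ lies in $\Lambda$ exactly when $J\cup\{k\}\neq[n]$. The homotopies introduce no new vertex except $k$, so they preserve $\Lambda$.
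\item \emph{$\Lambda\times\Lambda$ deforms into its diagonal.} Apply the same homotopies to both coordinates at once.
\item \emph{$P_\Gamma Y$ deforms into the constant paths}, by shrinking. So $\refl$ is anodyne.
\end{enumerate}
\end{examples}

\subsection{The universe of small fibrations}

Let $\kappa$ be inaccessible. A map $Y\to\Gamma$ is \emph{$\kappa$-small} if, for each $x\in\Gamma_n$, the fibre $Y_x\subseteq Y_n$ has fewer than $\kappa$ elements. When $\Gamma$ is a simplex or a horn, this just says that $Y$ has fewer than $\kappa$ simplices.

\begin{definition}
An $n$-simplex of $U_\kappa$ is an isomorphism class of $\kappa$-small fibrations $Y\to\Delta^n$ equipped with a well-ordering of each fibre $Y_x$. Simplicial operators act on $U_\kappa$ by pullback.
\end{definition}

No compatibility between the well-orderings is required. Recall that simplicial sets over $\Gamma$ amount to presheaves $x\mapsto Y_x$ on the category of simplices $\Delta/\Gamma$. Replacing each fibre by its order type, we may thus regard an $n$-simplex of $U_\kappa$ as a presheaf on $\Delta/\Delta^n$ whose values are ordinals below $\kappa$, and whose total space is a fibration.

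A compatible family of these, indexed by the simplices of $\Gamma$, is a single ordinal-valued presheaf on $\Delta/\Gamma$. Its total space is a fibration, since each horn-filling problem lies over one simplex of $\Gamma$. So $U_\kappa$ represents the functor of isomorphism classes of $\kappa$-small fibrations with well-ordered fibres. Let $\Ut_\kappa\to U_\kappa$ be the universal one. A name in $U_\kappa$ for a $\kappa$-small fibration is then precisely a choice of a well-ordering on each of its fibres.

\begin{lemma}\label{lem:names}\leavevmode
\begin{enumerate}
\item A map $Y\to\Gamma$ has a name in $U_\kappa$ if and only if it is a $\kappa$-small fibration. In that case, for $K\subseteq\Gamma$, every name of $Y|_K$ extends to a name of $Y$.
\item Let $\beta<\alpha$ be inaccessible. Then $U_\beta\subseteq U_\alpha$, with $\Ut_\beta=\Ut_\alpha|_{U_\beta}$, and every name in $U_\alpha$ of a $\beta$-small fibration lands in $U_\beta$. Moreover, $U_\beta\to1$ is $\alpha$-small.
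\end{enumerate}
\end{lemma}

\begin{proof}
For (1), well-order those fibres that are not yet ordered. For (2), a well-ordered set with fewer than $\beta$ elements has order type below $\beta$. Since $\Delta/\Delta^n$ is countable, $U_\beta$ has at most $2^\beta<\alpha$ simplices.
\end{proof}

\subsection{Telescopes and fibrancy of the universe}

The next lemma is the main tool of the paper.

\begin{lemma}[Telescopes]\label{lem:telescope}
Let $S\to\Gamma$ be a $\kappa$-small fibration, and $e\colon S\to S$ any map over $\Gamma$. There are a $\kappa$-small fibration $T\to\Gamma$ and a map $\tau\colon S\to T$ over $\Gamma$ with the following property. Suppose $K\subseteq\Gamma$, and
\[ A\xrightarrow{\ i\ }S|_K\xrightarrow{\ r\ }A \]
are maps over $K$ with $ri=1_A$ and $ir=e|_K$. Then there is an isomorphism $T|_K\cong A$ over $K$ that identifies $\tau|_K$ with $r$.
\end{lemma}

\begin{proof}
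Let $T$ be the colimit of $S\xrightarrow{e}S\xrightarrow{e}\cdots$, and $\tau$ the map from the first term. It is $\kappa$-small, since $\kappa$ is uncountable. A horn is a finite simplicial set, so any horn in $T$ comes from some term $S$, where it can be filled over any given filler in $\Gamma$. Thus $T\to\Gamma$ is a fibration.

Restriction to $K$ preserves colimits. Over $K$ we have $re=r$, so the copies of $r$ induce a map $T|_K\to A$. It is surjective because $r$ is. It is injective because $rx=ry$ implies $ex=ey$.
\end{proof}

\begin{theorem}\label{thm:kan}
$U_\kappa$ is a Kan complex.
\end{theorem}

\begin{proof}
Let $\Lambda\subseteq\Delta^n$ be a horn and $p\colon Y\to\Lambda$ a $\kappa$-small fibration. By Lemma~\ref{lem:names}(1), it suffices to find a $\kappa$-small fibration $T\to\Delta^n$ with $T|_\Lambda\cong Y$ over $\Lambda$.

The graph $(1,p)\colon Y\to Y\times\Lambda$ is the inclusion of the part of the fibration $p\times1\colon Y\times\Lambda\to\Lambda\times\Lambda$ over the diagonal. It is anodyne by Lemma~\ref{lem:deform} and Example~\ref{ex:deform}(2). So there is a filler
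\[\xymatrix{
Y\ar@{=}[r]\ar[d]_{(1,p)} & Y\ar[d]^p\\
Y\times\Lambda\ar[r]_-{\pi_2}\ar@{.>}[ur]^c & \Lambda.
}\]
Let $F=\Map_\Lambda(\Lambda,Y)$, a $\kappa$-small Kan complex. By the lower triangle, $c$ transposes to a map $\hat c\colon Y\to F$. By the upper triangle, the maps
\[ Y\xrightarrow{\ i=(\hat c,p)\ }F\times\Lambda\xrightarrow{\ r=\mathrm{ev}\ }Y \]
over $\Lambda$ satisfy $ri=1_Y$.

The endomorphism $ir$ of $F\times\Lambda$ over $\Lambda$ amounts to a map $\Lambda\to F^F$. As $F^F$ is a Kan complex, this map extends to $\Delta^n$. That is, $ir$ extends to an endomorphism $e$ of $F\times\Delta^n$ over $\Delta^n$. Lemma~\ref{lem:telescope} now provides $T$.
\end{proof}

\subsection{Interpreting the type formers}

Given $B\xrightarrow{q}A\xrightarrow{p}\Gamma$, let $Q$ be the endofunctor $X\mapsto\Sigma_p\Pi_q(B\times_\Gamma X)$ of $\sSet/\Gamma$. An $n$-simplex of $QX$ is a simplex $a\in A_n$ together with a map $a^*B\to X$ over $\Gamma$.

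\begin{lemma}\label{lem:closure}
Let $B\xrightarrow{q}A\xrightarrow{p}\Gamma$ and $A'\to\Gamma$ be $\kappa$-small fibrations. Then $Q$ has an initial algebra $W$, and
\[ \emptyset,\qquad \Gamma,\qquad A\sqcup A',\qquad \Sigma_pB,\qquad \Pi_pB,\qquad W \]
are $\kappa$-small fibrations over $\Gamma$. Likewise, $P_\Gamma A$ is a $\kappa$-small fibration over $A\times_\Gamma A$. All these constructions are stable.
\end{lemma}

\begin{proof}
Leave $W$ aside for the moment. Stability holds because $\sSet$ is locally cartesian closed. Smallness may therefore be checked over $\Gamma=\Delta^n$, where it follows from the inaccessibility of $\kappa$. The first three objects are fibrations because horns are nonempty and connected. Next, $\Sigma_pB$ is a composite of fibrations, and $P_\Gamma A$ is covered by (F3).

A horn-filling problem for $\Pi_pB$ over $x\colon\Delta^n\to\Gamma$ transposes to a lifting problem of $(x^*A)|_\Lambda\subseteq x^*A$ against $q$. This has a solution by Lemma~\ref{lem:deform} and Example~\ref{ex:deform}(1). It follows that $Q$ preserves fibrations, and also $\kappa$-small fibrations.

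For $W$, form the initial chain $W_0=\emptyset$, $W_{\xi+1}=QW_\xi$, taking colimits at limit ordinals. Each $W_\xi$ is stable. Each is a fibration, the limit steps being as in Lemma~\ref{lem:telescope}. If $Q$ preserves colimits of chains indexed by a limit ordinal $\mu$, then the chain is constant from $\mu$ onwards and $W_\mu$ is the initial algebra \cite{Adamek}. By the description of $QX$, this hypothesis holds for any uncountable regular $\mu$ that exceeds the number of simplices of every $a^*B$. We can always take $\mu=\kappa$, so $W=W_\kappa$ is a stable fibration. Over $\Gamma=\Delta^n$ we can take some $\mu<\kappa$, and then $W\cong W_\mu$ is $\kappa$-small by induction along the chain.
\end{proof}

\begin{theorem}\label{thm:model}
Let $\beta<\alpha$ be inaccessible. Then $\sSet_{U_\alpha}$ has $\Pi$-, $\Sigma$-, $\Id$-, $\mathsf W$-, $\mathsf0$-, $\mathsf1$- and $+$-types, and $U_\beta$ gives a universe in it closed under all of them.
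\end{theorem}

\begin{proof}
\emph{Formation.} Each fibration in Lemma~\ref{lem:closure} has a name. By Lemma~\ref{lem:coherence}, we choose these names to commute strictly with substitution. We use them to identify each new realisation with the corresponding fibration.

\emph{Introduction.} Abstraction and application for $\Pi$ are transposition and evaluation for $p^*\dashv\Pi_p$; they satisfy the computation rule and the $\eta$-rule. The constructors for $\Sigma$ and $\mathsf1$ are identity maps, those for $+$ are the coproduct inclusions, and $\mathsf0$ has none. The constructor for $\Id$ is $\refl$, and that for $\mathsf W$ is the structure map $\mathsf{sup}\colon QW\to W$. All these maps are canonical once the names are chosen, so they commute with substitution.

\emph{Elimination and computation.} By Lemma~\ref{lem:coherence}, we need only find an eliminator for each instance. Let $N$ realise the new type, and let $\pi\colon C\to N$ realise a type over $N$.

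For $\Sigma$, $\mathsf0$, $\mathsf1$, $+$ and $\Id$, collect the constructors into one map $j\colon D\to N$ from the coproduct of their domains. The premises give $d\colon D\to C$ with $\pi d=j$, and we need a section of $\pi$ whose composite with $j$ is $d$. It exists because $j$ is anodyne for $\Id$, and an isomorphism in the other four cases.

For $\mathsf W$, the premise is a map $d$ into $C$ from the object of triples consisting of $a$ in $A$, a map $B_a\to W$, and a lift of that map to $C$. This object is $QC$, and the condition on $d$ is $\pi d=\mathsf{sup}\circ Q\pi$. So $(C,d)$ is a $Q$-algebra and $\pi$ is a homomorphism. Initiality gives a homomorphism $W\to C$, which is a section of $\pi$ by uniqueness. The equation saying that it is a homomorphism is the computation rule.

\emph{The universe.} By Theorem~\ref{thm:kan} and Lemma~\ref{lem:names}, $U_\beta\to1$ has a name in $U_\alpha$. This gives a closed type $\mathsf U$, whose realisation we identify with $U_\beta$. Let $\El$ be the inclusion $U_\beta\to U_\alpha$. If the inputs of a formation rule land in $U_\beta$, then its output names a $\beta$-small fibration, by Lemma~\ref{lem:closure} for $\kappa=\beta$. So the output factors through $\El$, by Lemma~\ref{lem:names}(2). This factorisation is the required code. It decodes to the chosen type on the nose, and it commutes with substitution because $\El$ is a monomorphism.
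\end{proof}

\section{The Univalence Axiom}\label{sec:univalence}

We work in the model of Theorem~\ref{thm:model}, and put $V=U_\beta$. For maps $a,b\colon\Gamma\to V$, we write $A,B$ for the corresponding fibrations over $\Gamma$.

\subsection{The axiom in the model}\label{sub:axiom}

As in \cite[\S3.1]{KL}, an equivalence is a map with a left and a right homotopy inverse:
\begin{align*}
\isHIso(f)&=\bigl(\Sigma_{g:B\to A}\Pi_{x:A}\Id(gfx,x)\bigr)\times\bigl(\Sigma_{h:B\to A}\Pi_{y:B}\Id(fhy,y)\bigr),\\
\HIso(A,B)&=\Sigma_{f:A\to B}\,\isHIso(f).
\end{align*}
We have realised $\Sigma$, $\Pi$ and $\Id$ by composites, dependent products and path objects. So for any map $f$ between realisations over $\Gamma$, a term of $\isHIso(f)$ is exactly a pair of maps $g,h$ in the opposite direction, together with homotopies $\eta$ from $gf$ to $1$ and $\varepsilon$ from $fh$ to $1$, all over $\Gamma$. This correspondence is natural in $\Gamma$.

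In the context $x,y:\mathsf U$, let $M$ realise $\El(x)\to\El(y)$, and let $E$ realise $\HIso(\El(x),\El(y))$. Thus we have fibrations
\[ E\longrightarrow M\longrightarrow V\times V. \]
A map $\Gamma\to M$ is a triple $(a,b,f)$, with $f\colon A\to B$ over $\Gamma$. A map $\Gamma\to E$ is a tuple $(a,b,f,g,\eta,h,\varepsilon)$. Write $(s,t)\colon E\to V\times V$ for the composite. We regard $M$ and $E$ as objects over $V$ by the first coordinate. Since $V$ is a Kan complex, $s$ is a fibration.

The identity type of $\mathsf U$ is realised by $V^I\to V\times V$, and its eliminator defines a map $w\colon V^I\to E$ over $V\times V$. The \emph{Univalence Axiom} asks for a term of $\Pi_{x,y:\mathsf U}\,\isHIso(w_{x,y})$. By the above, this amounts to a left and a right homotopy inverse for $w$ over $V\times V$. We will need nothing else about the definition of $w$.

\subsection{Paths from equivalences}

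\begin{lemma}\label{lem:path}
For any $(a,b,f,g,\eta,h,\varepsilon)\colon\Gamma\to E$, there is a homotopy $\Gamma\times I\to M$ over $V$ from $(a,a,1_A)$ to $(a,b,f)$.
\end{lemma}

\begin{proof}
Consider the mapping path space
\[ C=\{(x,\gamma)\in A\times_\Gamma P_\Gamma B \mid \gamma(0)=fx\}. \]
It is the pullback of $P_\Gamma B\to B\times_\Gamma B$ along $f\times1\colon A\times_\Gamma B\to B\times_\Gamma B$, so it is a $\beta$-small fibration over $\Gamma$. Both $A$ and $B$ are retracts of $C$ over $\Gamma$, by the maps
\begin{align*}
i_A(x)&=(x,\refl(fx)), & r_A(x,\gamma)&=x,\\
i_B(y)&=(hy,\varepsilon(y)), & r_B(x,\gamma)&=\gamma(1).
\end{align*}
Note that $r_Bi_A=f$ and $r_Ai_B=h$. Put $e_A=i_Ar_A$ and $e_B=i_Br_B$. Shrinking paths to their initial points gives $e_A\simeq_\Gamma1_C$. Also $hf\simeq_\Gamma gfhf\simeq_\Gamma gf\simeq_\Gamma1_A$. Hence
\[ e_A=i_Ar_A\ \simeq_\Gamma\ i_A(hf)r_A=e_Ae_Be_A\ \simeq_\Gamma\ e_B. \]

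A homotopy from $e_A$ to $e_B$ over $\Gamma$ is an endomorphism of $C\times I$ over $\Gamma\times I$. Applying Lemma~\ref{lem:telescope} to it gives a $\beta$-small fibration $T\to\Gamma\times I$ and a map $\tau\colon C\times I\to T$. The pair $(T,\tau)$ is identified with $(A,r_A)$ over $\Gamma\times\{0\}$, and with $(B,r_B)$ over $\Gamma\times\{1\}$.

Through these identifications, the names $a$ and $b$ give a name of $T|_{\Gamma\times\partial I}$. Extend it to a name $c\colon\Gamma\times I\to V$ of $T$, by Lemma~\ref{lem:names}(1). The map
\[ \tau\circ(i_A\times I)\colon A\times I\to T \]
restricts to $r_Ai_A=1_A$ at $0$, and to $r_Bi_A=f$ at $1$. So $(a\pi_1,\,c,\,\tau\circ(i_A\times I))$ is the required homotopy.
\end{proof}

\subsection{Univalence of the universe}\label{sub:univalent}

\begin{lemma}\label{lem:section}
Every section $\delta$ of $s\colon E\to V$ is anodyne.
\end{lemma}

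\begin{proof}
Let $\iota\colon V\to E$ be the section given by identity maps and constant homotopies. We first show that $1_E\simeq_V\iota s$. Apply Lemma~\ref{lem:path} to $1_E$, and lift the resulting homotopy through the fibration $E\to M$ so that it ends at $1_E$. This gives
\[ 1_E\ \simeq_V\ (s,s,1,g,\eta,h,\varepsilon) \]
for some $g,\eta,h,\varepsilon$. Here $\eta$ and $\varepsilon$ are simply maps $A\to P_EA$ sending each point to a path that ends at that point, and $g$ and $h$ record where those paths begin. Shrinking the paths to their final points is a homotopy over $V$ from this tuple to $\iota s$.

Now let $K\subseteq L$ be objects over $V$, with structure map $l\colon L\to V$. Any $u\colon K\to E$ over $V$ satisfies $u\simeq_V\iota su=\iota l|_K$. By (F2), $u$ therefore extends to $L$.

Take $L=E\times I$ and $K=(E\times\partial I)\cup(\delta(V)\times I)$. Let $u$ be $1_E$ at one end, $\delta s$ at the other, and the projection on $\delta(V)\times I$. An extension of $u$ deforms $E$ into $\delta(V)$, so Lemma~\ref{lem:deform} applies.
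\end{proof}

\begin{theorem}\label{thm:univalent}
The map $w\colon V^I\to E$ has a two-sided homotopy inverse over $V\times V$.
\end{theorem}

\begin{proof}
The map $\delta=w\circ\refl$ lies over the diagonal of $V$. So it is a section of $s$, and is anodyne. Choose a filler
\[\xymatrix{
V\ar[r]^{\refl}\ar[d]_\delta & V^I\ar[d]\\
E\ar[r]_-{(s,t)}\ar@{.>}[ur]^v & V\times V.
}\]
Then $vw\circ\refl=\refl$ and $wv\circ\delta=\delta$. Two maps over $\Gamma$ into a fibration $Y\to\Gamma$ that agree on an anodyne subobject are homotopic over $\Gamma$: extend the constant homotopy by lifting against $P_\Gamma Y\to Y\times_\Gamma Y$. Since $\refl$ and $\delta$ are anodyne, both $vw$ and $wv$ are homotopic to the identity over $V\times V$.
\end{proof}

By Section~\ref{sub:axiom}, Theorems~\ref{thm:model} and~\ref{thm:univalent} together give the result we set out to prove.

\begin{theorem}[Voevodsky]\label{thm:main}
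For inaccessible cardinals $\beta<\alpha$, the contextual category $\sSet_{U_\alpha}$ models dependent type theory with $\Pi$-, $\Sigma$-, $\Id$-, $\mathsf W$-, $\mathsf0$-, $\mathsf1$- and $+$-types. In this model $U_\beta$ is a universe that is closed under all these type formers and satisfies the Univalence Axiom. \qed
\end{theorem}

\begin{corollary}
If there are two inaccessible cardinals, then Martin-L\"of type theory with one univalent universe, presented by contextual categories, is consistent.
\end{corollary}

\begin{proof}
A closed term of $\mathsf0$ in the initial model would give a map $1\to\emptyset$ of simplicial sets.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:section} shows that $s\colon E\to V$ has the right lifting property against every monomorphism. This is a form of the equivalence extension property. Here it is a consequence of the construction, whereas in earlier proofs it is the starting point.
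\end{remark}

\end{document}
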